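\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\sa}{\sqrt{\alpha}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Pp}{\Pi^{\perp}}
\newcommand{\eZ}{e^{(1)}_{\mathrm{Zeeman}}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[Hydrogen binding energy with spin]
{A Short Derivation of the Binding Energy\\ for Hydrogen with Spin in Non-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the Barbaroux--Vugalter expansion of the hydrogen binding energy in the Pauli-Fierz model with spin, through third order in the fine-structure constant $\alpha$. The remainder is improved from $\cO(\alpha^{3+\frac16})$ to $\cO(\alpha^{3+\frac12})$.
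\end{abstract}

\maketitle

\section{Introduction}

We return to the problem, solved by Barbaroux and Vugalter in \cite{BV}, of finding the first radiative correction to the binding energy of hydrogen when the electron carries spin. Our aim is a simpler proof of their theorem.

Without the radiation field, the atom is described by $-\Delta-\alpha/|x|$, and ionizing it costs the energy $\alpha^2/4$. With the field, $-\Delta$ is replaced by the Pauli-Fierz operator $T$ of a free electron, and this cost becomes
$$
 \Sigma_0-\Sigma=\inf\mathrm{spec}(T)-\inf\mathrm{spec}\Big(T-\frac{\alpha}{|x|}\Big).
$$
Since photons are massless, neither infimum is separated from the rest of the spectrum, and regular perturbation theory does not apply.

The existence of a ground state for the atom was established in \cite{BFS,GLL}, and the increase of the binding energy by the field in \cite{Ha,CVV}. For a spinless electron, Barbaroux, Chen, Vougalter and Vugalter \cite{BCVV} expanded $\Sigma_0-\Sigma$ up to the order $\alpha^5\log\alpha^{-1}$. For an electron with spin, Hainzl and Seiringer \cite{HS} computed the leading corrections to the mass and to the binding energy, with the strength of the Coulomb potential held fixed as $\alpha\to0$.

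When the potential is $-\alpha/|x|$, the Zeeman term makes both $\Sigma_0$ and $\Sigma$ of order $\alpha$, while the correction sought in their difference is of order $\alpha^3$. In \cite{BV} this precision is reached by three rounds of variational estimates on the photon components of the ground state, combined with two photon number bounds. That proof also relies on the expansion of the self-energy in \cite{BV2} and on the renormalization group analysis of \cite{BCFS,Chen}. We know of no other proof.

Here we split the photons once, at an energy equal to a large multiple of $\alpha$. For the hard photons alone, the operator at total momentum zero has a spectral gap by the min-max principle. We compare both $\Sigma_0$ and $\Sigma$ with its lowest eigenvalue $E$, which never has to be computed. The main point is to show that the soft photons are negligible. They couple to the electron velocity, whose square has expectation of order $\alpha$, so a direct use of the Schwarz inequality loses $\cO(\alpha^3)$, exactly the size of the term we want. However, the states below the gap are even under space inversion and the velocity is odd. This reduces the loss to $\cO(\alpha^{7/2})$. What remains is a Coulomb problem with a modified mass. No photon number bound, and no ground state of an operator without infrared cutoff, is needed.

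Several ingredients are borrowed. Opening a gap by an infrared cutoff is the first step of the multiscale method of \cite{Pi,BFP,FP}. Symmetries were used to remove infrared-critical terms in \cite{HH,BBKM}. The quantity in Proposition~\ref{prop:mass} comes from the usual formula for the effective mass \cite{HiSp,HI}, and Proposition~\ref{prop:fibre} is a quadratic form version of the Feshbach--Schur method. Our trial state is modelled on those of \cite{CVV,BV}. For polaron models, the link between effective mass and binding in a weak potential was proved in \cite{LS}. No result of these papers is assumed below.

Section~\ref{S2} describes the model and states the theorem. Section~\ref{S3} deals with the hard photons. Trial states are constructed in Section~\ref{S4}. Section~\ref{S5} contains an estimate for the soft photons and one for the Coulomb potential, and Section~\ref{S6} completes the proof.

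\section{Model and main result}\label{S2}

The Hilbert space is $L^2(\R^3)\otimes\C^2\otimes\gF$, where $\gF$ is the bosonic Fock space over $L^2(\R^3\times\{1,2\})$, with creation and annihilation operators $a^*_\lambda(k)$, $a_\lambda(k)$. In our units $\hbar=c=1$ and the electron has mass $1/2$. The energy and momentum of the field are
$$
 H_f=\sum_{\lambda}\int |k|\,a^*_\lambda(k)a_\lambda(k)\,\d k,\qquad
 P_f=\sum_{\lambda}\int k\,a^*_\lambda(k)a_\lambda(k)\,\d k .
$$
Let the ultraviolet cutoff $\zeta$ be a real, bounded, measurable function with compact support, independent of $\alpha$, and set
$$
 G(k,\lambda)=\frac{\zeta(|k|)}{2\pi|k|^{1/2}}\,\varepsilon_\lambda(k),\qquad
 \varepsilon_1(k)=\frac{(k_2,-k_1,0)}{\sqrt{k_1^2+k_2^2}},\qquad
 \varepsilon_2(k)=\frac{k}{|k|}\wedge\varepsilon_1(k).
$$
The vector potential is $A(x)=A^-(x)+A^+(x)$ and the magnetic field is $B(x)=B^-(x)+B^+(x)$, where
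$$
 A^-(x)=\sum_\lambda\int G(k,\lambda)\,\mathrm{e}^{ik\cdot x}a_\lambda(k)\,\d k,\qquad
 A^+(x)=A^-(x)^*,\qquad B^\pm=\mathrm{curl}\,A^\pm .
$$
With $P=-i\nabla_x$ and the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, let
\begin{equation}\label{eq:H}
 T=\ :\!(P+\sa A(x))^2\!:\ +\ \sa\,\sigma\cdot B(x)+H_f,\qquad H=T-\frac{\alpha}{|x|}.
\end{equation}
Normal ordering always acts on $A^2$ only, and subtracts a constant from it. For small $\alpha$, both operators are defined by closed semibounded forms on the form domain of $P^2+H_f$. We put $\Sigma_0=\inf\mathrm{spec}(T)$ and $\Sigma=\inf\mathrm{spec}(H)$.

\begin{thm}\label{thm:main}
As $\alpha\to0$,
$$
 \Sigma_0-\Sigma=\frac14\alpha^2+\big(e^{(1)}+\eZ\big)\alpha^3+\cO(\alpha^{3+\frac12}),
$$
where
$$
 e^{(1)}=\frac{2}{3\pi}\int_0^\infty\frac{\zeta^2(t)}{1+t}\,\d t,\qquad
 \eZ=\frac{2}{3\pi}\int_0^\infty\frac{t^2\zeta^2(t)}{(1+t)^3}\,\d t .
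$$
\end{thm}

\begin{rem}
i) This contains \cite[Theorem~2.1]{BV}, where $\zeta$ is of class $C^1$ and the remainder is $\cO(\alpha^{3+\frac16})$.

ii) The sign convention for the coupling does not matter. If $A$ is replaced by $-A$ in \eqref{eq:H} while $B$ is kept, all estimates below persist, and one sign changes in \eqref{eq:Phi} with no effect on $|\Phi|$.

iii) For a sharp cutoff, $4(e^{(1)}+\eZ)\alpha$ is the relative mass correction found in \cite{HS}.
\end{rem}

We abbreviate $\kappa:=e^{(1)}+\eZ$. Throughout, $\alpha$ is sufficiently small, and $C$ denotes constants depending only on $\zeta$. Operator inequalities and expectation values are meant in the sense of quadratic forms. For triples of operators we write $\bra X\varphi,Y\psi\ket=\sum_j\bra X_j\varphi,Y_j\psi\ket$, and similarly for norms. Field operators are estimated by the standard relations
\begin{equation}\label{eq:a}
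 \|a(f)\psi\|\le\big\||k|^{-\frac12}f\big\|\,\|H_f^{\frac12}\psi\|,\qquad
 \|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2 .
\end{equation}

\section{The self-energy operator for hard photons}\label{S3}

\subsection{Splitting of the field}
Given $\tau>0$, we call a photon hard if $|k|\ge\tau$ and soft otherwise. Then $\gF=\gF_\h\otimes\gF_\s$, and accordingly $H_f=H_\h+H_\s$, $P_f=P_\h+P_\s$, $A(x)=A_\h(x)+A_\s(x)$ and $B(x)=B_\h(x)+B_\s(x)$. From now on, $A$, $A^\pm$, $B$, $B^\pm$ without argument stand for the \emph{hard} fields at $x=0$. On $\C^2\otimes\gF_\h$ we define $J:=P_\h-\sa A$ and, for $p\in\R^3$,
\begin{equation}\label{eq:Th}
 T_\h(p):=\ :\!(p-J)^2\!:\ +\ \sa\,\sigma\cdot B+H_\h=T_\h(0)-2p\cdot J+p^2 .
\end{equation}
We conjugate $T$ and $H$ by $\mathrm{e}^{iP_\h\cdot x}$ and keep the same names. The Coulomb potential is unchanged and, since $\mathrm{div}A_\s^\pm=0$,
\begin{equation}\label{eq:split}
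\begin{split}
 T&=T_\h(P)+I_\s,\\
 I_\s&:=H_\s+4\sa\,\Re (P-J)\cdot A_\s^-(x)+\alpha:\!A_\s(x)^2\!:+\,\sa\,\sigma\cdot B_\s(x).
\end{split}
\end{equation}

The rest of this section takes place in $\C^2\otimes\gF_\h$. We denote by $\Omega$ the vacuum of $\gF_\h$, and write $\varphi\perp\Omega$ if $\varphi$ is orthogonal to $\C^2\otimes\Omega$. Let
$$
 D(p):=(p-P_\h)^2+H_\h,\qquad W(p):=T_\h(p)-D(p),
$$
and set $D:=D(0)$, $W:=W(0)$ and $\|\psi\|_*^2:=\bra\psi,(D+\alpha)\psi\ket$.

\begin{lem}\label{lem:form}
There are constants $c_0\ge1$ and $C$, independent of $\tau$, $p$ and $\alpha$, such that
\begin{align}
 \pm W(p)&\le\tfrac12D(p)+c_0\alpha,\label{eq:W}\\
 \|(p-J)\psi\|^2&\le C\bra\psi,(D(p)+\alpha)\psi\ket,\label{eq:J1}\\
 |\bra\varphi,J_j\psi\ket|&\le C\|(H_\h+\alpha)^{\frac12}\varphi\|\,\|(H_\h+\alpha)^{\frac12}\psi\|,\qquad j=1,2,3.\label{eq:J2}
\end{align}
\end{lem}

\begin{proof}
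Because $k\cdot G=0$, we have $\bra\varphi,W(p)\psi\ket=w_p(\varphi,\psi)+\overline{w_p(\psi,\varphi)}$ with
$$
 w_p(\varphi,\psi):=\big\bra\big(2\sa(p-P_\h)+\alpha A\big)\varphi,\,A^-\psi\big\ket+\sa\,\bra\sigma\varphi,B^-\psi\ket .
$$
By \eqref{eq:a},
\begin{equation}\label{eq:w}
 |w_p(\varphi,\psi)|\le C\sa\,\|(D(p)+1)^{\frac12}\varphi\|\,\|H_\h^{\frac12}\psi\| .
\end{equation}
Hence $\pm W(p)\le\frac14H_\h+C\alpha(D(p)+1)$, which gives \eqref{eq:W}. Inequality \eqref{eq:J1} follows directly from \eqref{eq:a}. For \eqref{eq:J2}, use $|P_\h|\le H_\h$ and apply \eqref{eq:a} to $\bra\varphi,A_j\psi\ket=\bra\varphi,A_j^-\psi\ket+\bra A_j^-\varphi,\psi\ket$.
\end{proof}

In particular, $T_\h(p)$ is self-adjoint with the same form domain as $D$. We now fix
$$
 \tau:=4c_0\alpha .
$$

\subsection{Spectral gap and parity}
Space inversion is the second quantization of the unitary involution $f(k,\lambda)\mapsto(-1)^{\lambda+1}f(-k,\lambda)$. It acts trivially on the spin. We call a vector even or odd according to its behavior under this map. Since $\varepsilon_\lambda(-k)=(-1)^\lambda\varepsilon_\lambda(k)$, the components of $G$ are odd and those of $k\wedge G$ are even. Thus inversion changes the sign of $A^\pm$, $P_\h$ and $J$, and commutes with $B^\pm$, $D$ and $T_\h(0)$. The vacuum is even, so every odd $\varphi$ satisfies $\varphi\perp\Omega$.

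Let $\Pi$ be the spectral projection of $T_\h(0)$ for $(-\infty,0]$, and let
$$
 \Pp:=1-\Pi,\qquad E:=\inf\mathrm{spec}(T_\h(0)),\qquad K:=T_\h(0)-E .
$$

\begin{lem}\label{lem:gap}
We have $-c_0\alpha\le E\le0$. The range of $\Pi$ is two-dimensional and consists of even vectors, so that $\Pi J\Pi=0$. Moreover,
\begin{gather}
 \|\varphi\|_*^2\le5\bra\varphi,T_\h(0)\varphi\ket\quad\text{if }\varphi\perp\Omega,\label{eq:coerc}\\
 \|\Pi\psi\|_*^2\le C\alpha\|\psi\|^2,\qquad\|\Pp\psi\|_*^2\le5\bra\psi,K\psi\ket .\label{eq:gap}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:W}, $T_\h(0)\ge\frac12D-c_0\alpha$. On vectors $\varphi\perp\Omega$ we have $D\ge\tau$, and therefore
\begin{equation}\label{eq:pos}
 \bra\varphi,T_\h(0)\varphi\ket\ge c_0\alpha\|\varphi\|^2 .
\end{equation}
On the two-dimensional space $\C^2\otimes\Omega$, the form of $T_\h(0)$ vanishes. By the min-max principle, $T_\h(0)$ has two eigenvalues in $[-c_0\alpha,0]$, counted with multiplicity, and the rest of its spectrum lies in $[c_0\alpha,\infty)$. So \eqref{eq:pos} also holds on $\mathrm{Ran}\,\Pp$. The odd part of a vector in $\mathrm{Ran}\,\Pi$ lies in $\mathrm{Ran}\,\Pi$ and satisfies \eqref{eq:pos}, hence it is zero. Finally, \eqref{eq:W} gives $D+\alpha\le2T_\h(0)+3c_0\alpha$. Together with \eqref{eq:pos} and $T_\h(0)\le K$, this yields \eqref{eq:coerc} and \eqref{eq:gap}.
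\end{proof}

Negative powers of $K$ will be applied only to odd vectors. These lie in $\mathrm{Ran}\,\Pp$, where $K\ge\alpha$.

\subsection{The mass correction}

\begin{prop}\label{prop:mass}
Uniformly in unit vectors $\theta\in\mathrm{Ran}\,\Pi$ and $n\in\R^3$,
$$
 \|K^{-\frac12}\,n\cdot J\theta\|^2=\kappa\alpha+\cO(\alpha^{\frac32}).
$$
\end{prop}

\begin{proof}
Let $f$ be a one-photon vector supported in the support of $\zeta(|k|)$, and let $\varphi\perp\Omega$. Since $A^-$ and $B^-$ map $f$ into $\C^2\otimes\Omega$, we have $w_0(\varphi,f)=\alpha\bra A^-\varphi,A^-f\ket$. Bounding $w_0(f,\varphi)$ by \eqref{eq:w} and using $\sa\|\varphi\|\le\|\varphi\|_*$, we get for $|\mu|\le c_0\alpha$
\begin{equation}\label{eq:one}
 |\bra\varphi,(W-\mu)f\ket|\le C\sa\,\|\varphi\|_*\|f\|,\qquad
 |\bra f,(W-\mu)f\ket|\le C\alpha\|f\|^2 .
\end{equation}

\underline{Step 1.} Let $\chi\Omega$, with $\chi\in\C^2$, be the vacuum component of $\theta$, and write
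$$
 \theta=\chi\Omega+\sa\,\Gamma+R,\qquad\Gamma:=-D^{-1}\sigma\cdot B^+\chi\Omega .
$$
Then $R\perp\Omega$. Explicitly, $\Gamma(k,\lambda)=i\,\sigma\cdot(k\wedge G)\chi/(|k|+|k|^2)$ for $|k|\ge\tau$, so $\Gamma$ is even and $\|\Gamma\|\le C$. We claim that
\begin{equation}\label{eq:R}
 \|R\|_*\le C\alpha,\qquad|\chi|^2=1+\cO(\alpha).
\end{equation}
As $R$ depends linearly on $\theta$ and $\Pi$ has rank two, it is enough to prove the first bound when $T_\h(0)\theta=\mu\theta$ with $-c_0\alpha\le\mu\le0$. Take the scalar product of this equation with $R$. Since $T_\h(0)\chi\Omega=-\sa D\Gamma+\alpha A^+\!\cdot A^+\chi\Omega$, we obtain
$$
 \bra R,(T_\h(0)-\mu)R\ket=-\alpha\bra A^-R,A^+\chi\Omega\ket-\sa\,\bra R,(W-\mu)\Gamma\ket .
$$
The left side is at least $\frac15\|R\|_*^2$ by \eqref{eq:coerc}. The right side is at most $C\alpha\|R\|_*$ by \eqref{eq:a} and \eqref{eq:one}. This proves the first bound in \eqref{eq:R}. It implies $\|R\|\le C\sa$, and so $1-|\chi|^2=\|\sa\,\Gamma+R\|^2\le C\alpha$.

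\underline{Step 2.} Define the odd one-photon vector $\Phi:=n\cdot P_\h\Gamma-n\cdot A^+\chi\Omega$, that is,
\begin{equation}\label{eq:Phi}
 \Phi(k,\lambda)=\Big(i\,\frac{(n\cdot k)\,\sigma\cdot(k\wedge G)}{|k|+|k|^2}-n\cdot G\Big)\chi,\qquad|k|\ge\tau .
\end{equation}
The vector $v:=n\cdot J\theta-\sa\,\Phi$ is odd and equals $n\cdot JR-\alpha\,n\cdot A\Gamma$. For odd $\varphi$, inequalities \eqref{eq:J2}, \eqref{eq:R} and \eqref{eq:gap} give
$$
 |\bra\varphi,v\ket|\le C\|\varphi\|_*\|R\|_*+\alpha\|A^-\varphi\|\,\|\Gamma\|\le C\alpha\|K^{\frac12}\varphi\| .
$$
Choosing $\varphi=K^{-1}v$, we find
\begin{equation}\label{eq:v}
 \big\|K^{-\frac12}(n\cdot J\theta-\sa\,\Phi)\big\|\le C\alpha .
\end{equation}

\underline{Step 3.} We replace $K$ by $D$. The vectors $f:=D^{-1}\Phi$ and $r:=(W-E)f$ are odd, and $\Phi=Kf-r$. Hence
$$
 \|K^{-\frac12}\Phi\|^2=\bra\Phi,D^{-1}\Phi\ket-\bra f,r\ket+\|K^{-\frac12}r\|^2 .
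$$
By \eqref{eq:one} with $\varphi=K^{-1}r$, and by \eqref{eq:gap}, the last two terms are $\cO(\alpha\|f\|^2)$. Since $|f(k,\lambda)|\le C|k|^{-3/2}$ and $\tau\le|k|\le C$ on the support of $f$, we have $\|f\|^2\le C|\log\alpha|$.

\underline{Step 4.} For $b_0\in\R$ and $b\in\R^3$ one has $|(i\sigma\cdot b+b_0)\chi|^2=(|b|^2+b_0^2)|\chi|^2$. Thus \eqref{eq:Phi} gives
$$
 \sum_\lambda|\Phi(k,\lambda)|^2=|\chi|^2\,\frac{\zeta^2(|k|)}{4\pi^2|k|}
 \Big(1-\frac{(n\cdot k)^2}{|k|^2}+\frac{2(n\cdot k)^2}{(1+|k|)^2}\Big).
$$
The spherical mean of $(n\cdot k)^2$ is $|k|^2/3$, so
$$
 \bra\Phi,D^{-1}\Phi\ket=\frac{2|\chi|^2}{3\pi}\int_\tau^\infty\zeta^2(t)\Big(\frac1{1+t}+\frac{t^2}{(1+t)^3}\Big)\d t=\kappa+\cO(\alpha).
$$
By Step 3, $\|K^{-\frac12}\Phi\|^2=\kappa+\cO(\alpha|\log\alpha|)$. The proposition now follows from \eqref{eq:v}.
\end{proof}

\section{Upper bounds on the ground state energies}\label{S4}

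\begin{prop}\label{prop:upper}
We have
$$
 \Sigma_0\le E\qquad\text{and}\qquad\Sigma\le E-\tfrac14\alpha^2-\kappa\alpha^3+C\alpha^{\frac72}.
$$
\end{prop}

\begin{proof}
Our trial states contain no soft photons, so the expectation of $I_\s$ in \eqref{eq:split} vanishes. Let $\theta$ be a normalized ground state of $T_\h(0)$. Since $\bra\theta,J_j\theta\ket=0$, the expectation of $T$ in a normalized state $u\otimes\theta$ is $E+\|Pu\|^2$. Hence $\Sigma_0\le E$.

Now let $u=(\alpha^3/8\pi)^{1/2}\mathrm{e}^{-\alpha|x|/2}$ and $h_\alpha:=P^2-\alpha/|x|+\alpha^2/4$. Then $u\in H^2(\R^3)$, $\|u\|=1$, $h_\alpha u=0$, and
$$
 \bra P_iu,P_ju\ket=\frac{\alpha^2}{12}\,\delta_{ij},\qquad\bra P_iu,h_\alpha P_ju\ket=\cO(\alpha^4),
$$
the latter by scaling. We choose
$$
 \Psi:=u\otimes\theta+\sum_{j=1}^3P_ju\otimes\eta_j,\qquad\eta_j:=2K^{-1}J_j\theta .
$$
The $\eta_j$ are odd, and $\|\eta_j\|^2\le4\alpha^{-1}\|K^{-\frac12}J_j\theta\|^2\le C$ by Proposition~\ref{prop:mass}. Therefore $\|\Psi\|^2=1+\cO(\alpha^2)$ and $\bra\Psi,h_\alpha\Psi\ket=\cO(\alpha^4)$. By \eqref{eq:Th} and \eqref{eq:split},
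$$
 H-E+\tfrac14\alpha^2=h_\alpha+K-2P\cdot J+I_\s .
$$
Since $K\theta=0$ and $J$ only connects vectors of opposite parity,
\begin{align*}
 \bra\Psi,(K-2P\cdot J)\Psi\ket
 &=\frac{\alpha^2}{12}\sum_j\big(\bra\eta_j,K\eta_j\ket-4\,\Re\bra\eta_j,J_j\theta\ket\big)\\
 &=-\frac{\alpha^2}{3}\sum_j\|K^{-\frac12}J_j\theta\|^2=-\kappa\alpha^3+\cO(\alpha^{\frac72}),
\end{align*}
again by Proposition~\ref{prop:mass}. Dividing by $\|\Psi\|^2$ gives the bound on $\Sigma$.
\end{proof}

\section{Two auxiliary estimates}\label{S5}

\subsection{Removal of the soft photons}
The next proposition bounds $I_\s$ from below by a form that does not involve the soft photons.

\begin{prop}\label{prop:soft}
There are quadratic forms $S(p)$ on $\C^2\otimes\gF_\h$, defined on the form domain of $D$, such that
\begin{equation}\label{eq:soft}
 I_\s\ge-S(P)-C\alpha^{\frac72}
\end{equation}
and, for all $p\in\R^3$,
\begin{equation}\label{eq:S}
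 S(p)\le C\alpha^2p^2+C\sa\,K,\qquad S(p)\le C\sa\,(D(p)+\alpha).
\end{equation}
\end{prop}

\begin{proof}
Let $\psi$ be a unit vector in the form domain of $T$, and put $t:=\|H_\s^{1/2}\psi\|$. As $\tau=4c_0\alpha$, we get from \eqref{eq:a}
$$
 \|A_\s^-(x)\psi\|\le C\sa\,t,\qquad\|A_\s^+(x)\psi\|\le C(\sa\,t+\alpha),\qquad\|B_\s^-(x)\psi\|\le C\alpha^{\frac32}t .
$$
So the last two terms of $I_\s$ have expectation at least $-C\alpha^2(t^2+t)$.

By \eqref{eq:J1} and \eqref{eq:gap}, $J\Pi$ is bounded, with norm at most $C\sa$. It commutes with the soft fields, and we move it to the other side of the scalar product:
$$
 \bra(P-J)\psi,A_\s^-(x)\psi\ket=\bra(P-J\Pp)\psi,A_\s^-(x)\psi\ket-\bra A_\s^+(x)\psi,\Pi J\psi\ket .
$$
With $y:=\|(P-J\Pp)\psi\|$ and $z:=\|\Pi J\psi\|$, it follows that
\begin{align*}
 \bra\psi,I_\s\psi\ket&\ge\tfrac12t^2-C\alpha\,(y+z+\alpha)\,t-C\alpha^{\frac32}z\\
 &\ge-c_1\big(\alpha^2y^2+\alpha^{-\frac12}z^2+\alpha^{\frac72}\big)
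\end{align*}
for a constant $c_1$. Here we minimized over $t$ and used $2\alpha^{3/2}z\le\alpha^{-1/2}z^2+\alpha^{7/2}$. This is \eqref{eq:soft} with
$$
 \bra\varphi,S(p)\varphi\ket:=c_1\alpha^2\|(p-J\Pp)\varphi\|^2+c_1\alpha^{-\frac12}\|\Pi J\varphi\|^2 .
$$

It remains to check \eqref{eq:S}. From \eqref{eq:J2} and \eqref{eq:gap} we have
\begin{equation}\label{eq:PiJ}
 \|\Pi J\varphi\|^2\le C\alpha\bra\varphi,(H_\h+\alpha)\varphi\ket .
\end{equation}
By parity, $\Pi J\varphi=\Pi J\Pp\varphi$. Applying \eqref{eq:PiJ} to $\Pp\varphi$ and using \eqref{eq:gap}, we obtain $\|\Pi J\varphi\|^2\le C\alpha\bra\varphi,K\varphi\ket$. Also $\|J\Pp\varphi\|^2\le C\bra\varphi,K\varphi\ket$ by \eqref{eq:J1} and \eqref{eq:gap}. This proves the first bound in \eqref{eq:S}. The second follows from \eqref{eq:PiJ} and \eqref{eq:J1} on writing $p-J\Pp=(p-J)+J\Pi$.
\end{proof}

\subsection{The Coulomb problem with a modified kinetic energy}
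For $0<\rho\le\frac12$ and $\frac12\le\beta\le1$, define the nonnegative function
\begin{equation}\label{eq:F}
 F(p):=\begin{cases}\beta p^2-|p|^4&\text{if }|p|\le\rho,\\ \rho|p|/32&\text{if }|p|>\rho.\end{cases}
\end{equation}

\begin{prop}\label{prop:coulomb}
If $\alpha$ is small enough, depending only on $\rho$, then on $H^{1/2}(\R^3)$
$$
 F(P)-\frac{\alpha}{|x|}\ge-\frac{\alpha^2}{4(\beta-4\alpha^{3/2})} .
$$
\end{prop}

\begin{proof}
Let $b:=\beta-4\alpha^{3/2}$ and $m(p):=\max\{1-p^2/\rho^2,0\}$. Split $\psi=\varphi+\xi$ with $\varphi=m(P)\psi$. We use the hydrogen bound $bP^2-\alpha/|x|\ge-\alpha^2/(4b)$, Hardy's inequality $|x|^{-2}\le4P^2$, and its square root $|x|^{-1}\le2|P|$. They give, respectively,
\begin{align*}
 \alpha\bra\varphi,|x|^{-1}\varphi\ket&\le b\|P\varphi\|^2+\frac{\alpha^2}{4b}\|\psi\|^2,\\
 2\alpha|\bra\varphi,|x|^{-1}\xi\ket|&\le4\alpha\|P\varphi\|\,\|\xi\|\le4\alpha^{\frac32}\|P\varphi\|^2+\sa\,\|\xi\|^2,\\
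 \alpha\bra\xi,|x|^{-1}\xi\ket&\le2\alpha\bra\xi,|P|\xi\ket .
\end{align*}
After adding these, it suffices to show that
$$
 \beta\,m(p)^2p^2+(\sa+2\alpha|p|)(1-m(p))^2\le F(p).
$$
For $|p|>\rho$ we have $m(p)=0$, and this holds for small $\alpha$. For $|p|\le\rho$, the first term is at most $\beta m(p)p^2\le\beta p^2-2|p|^4$, and the second is at most $2\sa\,\rho^{-4}|p|^4\le|p|^4$.
\end{proof}

\section{Proof of the main theorem}\label{S6}

\subsection{Lower bound at fixed momentum}

\begin{prop}\label{prop:fibre}
There are constants $\rho\in(0,\frac12]$ and $c_2>0$ such that, with $\beta=1-4\kappa\alpha-c_2\alpha^{3/2}$ in \eqref{eq:F},
$$
 T_\h(p)-S(p)\ge E+F(p)\qquad\text{for all }p\in\R^3 .
$$
\end{prop}

\begin{proof}
Let $\psi$ be a unit vector in the form domain of $D$, and put $t:=\|K^{1/2}\psi\|$. Since $\Pi J\Pi=0$,
$$
 \bra\psi,p\cdot J\psi\ket=2\,\Re\bra\Pp\psi,p\cdot J\,\Pi\psi\ket+\bra\Pp\psi,p\cdot J\,\Pp\psi\ket .
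$$
By Proposition~\ref{prop:mass}, the first term is at most $2(\kappa\alpha+C\alpha^{3/2})^{1/2}|p|\,t$. By \eqref{eq:J2} and \eqref{eq:gap}, the second is at most $C|p|t^2$. With \eqref{eq:Th} and the first bound in \eqref{eq:S}, we get for some constant $c_3$
\begin{multline*}
 \bra\psi,(T_\h(p)-S(p)-E)\psi\ket\\
 \ge(1-C\alpha^2)p^2+\big(1-c_3(\sa+|p|)\big)t^2-4(\kappa\alpha+C\alpha^{\frac32})^{\frac12}|p|\,t .
\end{multline*}
Fix $\rho\in(0,\frac12]$ with $c_3\rho\le\frac14$. For $|p|\le\rho$ the coefficient of $t^2$ is at least $\frac12$, and the minimum of the right side over $t$ is
$$
 \Big(1-C\alpha^2-\frac{4(\kappa\alpha+C\alpha^{3/2})}{1-c_3(\sa+|p|)}\Big)p^2
 \ge\big(1-4\kappa\alpha-C\alpha^{\frac32}-C\alpha|p|\big)p^2 .
$$
Since $C\alpha|p|\le p^2+C^2\alpha^2$, this is at least $\beta p^2-|p|^4$ for a suitable $c_2$.

Let now $|p|>\rho$. The operators $P_\h$ and $H_\h$ act by multiplication, and at each point either $|p-P_\h|\ge|p|/2$ or $H_\h\ge|P_\h|\ge|p|/2$. Hence $D(p)\ge\rho|p|/4$. By \eqref{eq:W} and the second bound in \eqref{eq:S},
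$$
 T_\h(p)-S(p)\ge\tfrac14D(p)-C\alpha\ge\frac{\rho|p|}{32}
$$
for small $\alpha$. As $E\le0$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Combining \eqref{eq:split}, \eqref{eq:soft} and Proposition~\ref{prop:fibre}, we obtain
$$
 T\ge E+F(P)-C\alpha^{\frac72}.
$$
Because $F\ge0$, this gives $\Sigma_0\ge E-C\alpha^{7/2}$. Subtracting $\alpha/|x|$ and applying Proposition~\ref{prop:coulomb} gives
$$
 \Sigma\ge E-\frac{\alpha^2}{4\big(1-4\kappa\alpha-(c_2+4)\alpha^{3/2}\big)}-C\alpha^{\frac72}
 \ge E-\tfrac14\alpha^2-\kappa\alpha^3-C\alpha^{\frac72}.
$$
Proposition~\ref{prop:upper} provides the matching upper bounds. Thus
$$
 \Sigma_0=E+\cO(\alpha^{\frac72}),\qquad\Sigma=E-\tfrac14\alpha^2-\kappa\alpha^3+\cO(\alpha^{\frac72}),
$$
and the theorem follows by subtraction.\qed

\end{document}
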